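\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Counterexamples for toral restriction]
{Counterexamples to restriction estimates for toral eigenfunctions in finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

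\begin{abstract}
We show that the $L^2$ restriction bound for toral eigenfunctions conjectured by Huang--Zhang is false in every finite smoothness class. For each $r$ and all $d\ge 2r+O(1)$, it fails by a power of the frequency on a closed $C^r$ submanifold of codimension two in $\T^d$. For $d\ge4$, the uniform bound conjectured by Bourgain--Rudnick fails on a closed $C^{d-2}$ hypersurface. Both examples are $C^\infty$ except at one point. The power loss is obtained by transplanting the class field tower construction of many unit distances to a single lattice sphere. The $C^\infty$ and real-analytic cases remain open.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Laplace eigenfunction $e_\la$ of frequency $\la\ge2$ on a closed Riemannian manifold $M$ of dimension $d$. One measure of its concentration is its $L^2$ norm on a submanifold $\Sigma$ of codimension $m$. For smooth $\Sigma$, the universal bounds of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} are
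\[
\frac{\|e_\la\|_{L^2(\Sigma)}}{\|e_\la\|_{L^2(M)}}\ls
\begin{cases}
\la^{1/4},&m=1,\\
(\la\log\la)^{1/2},&m=2,\\
\la^{(m-1)/2},&m\ge3.
\end{cases}
\]
On the flat torus $\T^d=\R^d/\Z^d$, the eigenspace with eigenvalue $(2\pi\la)^2$ is spanned by the characters $e^{2\pi i\xi\cdot x}$ with
\[
\xi\in\E_\la=\Z^d\cap\la S^{d-1}.
\]
Here much stronger bounds are expected.

\begin{conjecture}[Bourgain--Rudnick \cite{BR}, upper bound]\label{BRconj}
If $\Sigma\subset\T^d$ is a compact real-analytic hypersurface, then
\begin{equation}\label{BReq}
\|e_\la\|_{L^2(\Sigma)}\ls\|e_\la\|_{L^2(\T^d)}.
\end{equation}
\end{conjecture}

\begin{conjecture}[Huang--Zhang \cite{HZ}]\label{HZconj}
If $\Sigma\subset\T^d$ is a compact smooth submanifold of codimension $m\ge2$, then for every $\eps>0$,
\begin{equation}\label{HZeq}
\|e_\la\|_{L^2(\Sigma)}\ls_\eps\la^{\frac m2-1+\eps}\|e_\la\|_{L^2(\T^d)}.
\end{equation}
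\end{conjecture}

Both bounds hold for rational totally geodesic submanifolds \cite{HZ}. For hypersurfaces with nonvanishing curvature, \eqref{BReq} was proved in \cite{BR} when $d=2,3$. Demeter \cite{Dem} treated the paraboloid in $\T^4$. Gao--Zhang--Zhang \cite{GZZ} then treated all smooth hypersurfaces with nonvanishing Gauss--Kronecker curvature, in every dimension. They also proved \eqref{BReq} up to a power of $\log\la$ on arbitrary hyperplane patches, and asked whether \eqref{BReq} holds on every smooth hypersurface. Trace inequalities for general measures are studied by Burq--Germain--Sorella--Zhu \cite{BGSZ}.

In higher codimension, Zhang--Zhu \cite{ZZ} proved Conjecture \ref{HZconj} for $d\ge5$ and $m\ge(d+3)/2$. Their argument uses only a bi-Lipschitz parametrization of $\Sigma$, so regularity plays almost no role in that range. They also obtained power savings for all totally geodesic submanifolds.

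Our main result shows that in codimension two, where the predicted bound is $\la^\eps$, no fixed number of derivatives is enough.

\begin{theorem}\label{thm1}
There are absolute constants $c_0,d_0>0$ with the following property. Let $r\ge1$ be an integer and $d\ge 2r+d_0$. Then there are a closed embedded $C^r$ submanifold $\Sigma\subset\T^d$ of codimension two and nonzero eigenfunctions $e_{\la_j}$, with $\la_j\to\infty$, such that
\[
\|e_{\la_j}\|_{L^2(\Sigma)}\ge\la_j^{\,c_0(1-2r/d)}\,\|e_{\la_j}\|_{L^2(\T^d)}.
\]
Moreover, $\Sigma$ is $C^\infty$ except at one point, and can be taken arbitrarily $C^r$-close to the subtorus $\T^{d-2}\times\{0\}$.
\end{theorem}

For $d\ge\max(4r,2d_0)$ the exponent is at least $c_0/2$, whatever the value of $r$. We also prove, in Theorem \ref{thm2}, that for every $d\ge4$ the bound \eqref{BReq} fails on a closed $C^{d-2}$ hypersurface, by a factor $(\log\la/\log\log\la)^{1/2}$.

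These results do not disprove the two conjectures for $C^\infty$ or real-analytic submanifolds, and those cases remain open. They do constrain any proof. Even for real-analytic $\Sigma$, the constants in codimensions one and two cannot be controlled by a number of derivatives that is independent of $d$; see Corollary \ref{cor}. The constant $d_0$ that we obtain is very large, and $c_0$ is very small.

The proof of Theorem \ref{thm1} starts from the recent disproof of the Erd\H os unit distance conjecture \cite{OAI,ABG}. That construction gives exponentially many points on the unit circle which lie in a small piece of a number field of large degree. The exponential sum with these frequencies has peaks of polynomial size at polynomially bounded distance from each other. Its frequencies are not integers, however, and a circle in $\Z^2$ has only $O(\la^\eps)$ lattice points.

We therefore dilate the circle, tilt its plane slightly inside $\R^d$, and round its points to $\Z^d$ by a \emph{group homomorphism}. Each additional pair of coordinates cancels the rounding error left by the previous pairs. For large $d$ the rounded points lie on so few spheres that one sphere retains polynomially many of them. Since the rounding is additive, the phases that it introduces at a point of the torus can be cancelled by a very small displacement parallel to the plane of the circle. The submanifold $\Sigma$ follows this displacement.

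Bending a manifold of finite smoothness through prescribed points is an old idea, going back to Jarn\'ik \cite{Jar}. The closest precedents known to us concern the Mizohata--Takeuchi conjecture. Cairo--Zhang \cite{CZ} obtained a power loss on $C^k$ hypersurfaces, and Cairo--Gottlieb Fenves--Kova\v c--Oliveira--Zakharov--Zhang \cite{CGK} obtained one on smooth hypersurfaces using totally real fields. In that problem the weight can be designed freely. Here the corresponding object is the set $\E_\la$, which is given, and the main new step is to place the construction inside it.

\subsection{Paper structure}
Section \ref{sec2} contains two lemmas on graphs and a lower bound for exponential sums. Section \ref{sec3} recalls the number field construction and proves a covering lemma. Section \ref{sec4} carries out the rounding. Theorem \ref{thm1} is proved in Section \ref{sec5}. Section \ref{sec6} treats hypersurfaces and the consequences for real-analytic submanifolds.

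\subsection{Notation}
The constants implicit in $\ls$, $\approx$ and $O(\cdot)$ may depend on $d$, $r$ and a fixed cube $Q$, but never on $\la$ or on the large integer $n$. An eigenfunction is \emph{normalized} if its $L^2(\T^d)$ norm is $1$. We write $k=d-m$. For $\phi\in C^r(\T^k;\R^m)$, the graph
\[
\Sigma_\phi=\{(t,\phi(t)):t\in\T^k\}\subset\T^d
\]
is a closed embedded $C^r$ submanifold, whose surface measure dominates $dt$. We regard $\CC^n$ as a real Euclidean space with $y\cdot u=\operatorname{Re}\sum_j y_j\overline{u_j}$, and set $\mathbf v=(1,0,\dots,0)\in\CC^n$. Linear maps and transposes are taken over $\R$. Cubes are closed, and $C_c^\infty(Q)$ consists of the smooth functions supported in the interior of $Q$.

\section{Preliminaries}\label{sec2}

\subsection{Graphs}
The first lemma prescribes the values of a function on many small cubes.

\begin{lemma}\label{lem:step}
Let $Q\subset(0,1)^k$ be a cube of side at least $h>0$, and let $f:Q\to\R^m$ be any map with $|f|\le a$. There are $\Phi\in C_c^\infty(Q;\R^m)$ and a finite union of disjoint cubes $\Omega\subset Q$ such that
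\[
\|\Phi\|_{C^r}\ls ah^{-r},\qquad|\Omega|=2^{-k}|Q|.
\]
If $t$ lies in a cube of $\Omega$ with center $c$, then $|t-c|\le\sqrt k\,h$ and $\Phi(t)=f(c)$.
\end{lemma}

\begin{proof}
Divide $Q$ into equal cubes of side $h'\in[h/2,h]$. Fix $\psi\in C_c^\infty([-\frac12,\frac12]^k)$ equal to $1$ on $[-\frac14,\frac14]^k$. Put $\Phi(t)=\sum_c f(c)\psi((t-c)/h')$, where $c$ runs over the centers. Let $\Omega$ be the union of the concentric cubes of side $h'/2$.
\end{proof}

The second lemma allows the graph to depend on the frequency.

\begin{lemma}\label{lem:glue}
Let $\omega$ be a positive function. Suppose that for every cube $Q\subset(0,1)^k$ there are sequences of maps $\phi_n\in C_c^\infty(Q;\R^m)$ and normalized eigenfunctions $e_{\la_n}$ such that
\[
\la_n\to\infty,\qquad\|\phi_n\|_{C^r}\to0,\qquad
\int_Q|e_{\la_n}(t,\phi_n(t))|^2\,dt\ge\omega(\la_n).
\]
Then for every $\eps>0$ there is $\phi\in C^r(\T^k;\R^m)$, smooth except at one point and with $\|\phi\|_{C^r}\le\eps$, such that $\|e_\la\|^2_{L^2(\Sigma_\phi)}\ge\omega(\la)$ for a sequence of normalized eigenfunctions with $\la\to\infty$.
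\end{lemma}

\begin{proof}
Take disjoint cubes $Q_1,Q_2,\dots\subset(0,1)^k$ converging to a point of $(0,1)^k$. For each $Q_j$, choose a term of the corresponding sequence with frequency at least $j$ and $C^r$ norm at most $2^{-j}\eps$. Let $\phi$ be the sum of the chosen maps. The series converges in $C^r$ and is locally finite away from the limit point. On $Q_j$ it equals its $j$-th term.
\end{proof}

\subsection{A lower bound for exponential sums}
We shall not be able to make every phase in our sums close to an integer. The next lemma shows that much cruder control is enough. Put
\[
A_0=2e^{10\pi}.
\]

\begin{lemma}\label{lem:gauss}
Let $V\subset\CC^n$ be a finite set of vectors of length $\sqrt n$. Let $\Omega\subset\R^k$ have finite measure, and let $y:\Omega\to\CC^n$ be measurable with $|y(t)|\le2\sqrt n$. Then there is $\zeta\in\CC^n$ such that
\[
\int_\Omega\Big|\sum_{u\in V}e^{2\pi iu\cdot(y(t)-\zeta)}\Big|^2dt\ge A_0^{-n}\,|\Omega|\,(\#V)^2 .
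\]
\end{lemma}

\begin{proof}
Let $S(\zeta)=|\sum_{u\in V}e^{2\pi iu\cdot\zeta}|^2$, and let $G_\tau(\zeta)=\tau^ne^{-\pi\tau|\zeta|^2}$, a probability density on $\CC^n$. If $|y|\le2\sqrt n$, then $|y-\zeta|^2\le8n+2|\zeta|^2$, so $G_1(y-\zeta)\ge(2e^{8\pi})^{-n}G_2(\zeta)$. Hence
\begin{align*}
\int S(y-\zeta)G_1(\zeta)\,d\zeta
&\ge(2e^{8\pi})^{-n}\int S(\zeta)G_2(\zeta)\,d\zeta\\
&=(2e^{8\pi})^{-n}\sum_{u,u'\in V}e^{-\pi|u-u'|^2/2}\ \ge\ A_0^{-n}(\#V)^2,
\end{align*}
because $|u-u'|^2\le4n$. Set $y=y(t)$, integrate over $\Omega$, and choose a point $\zeta$ at which the $t$-integral is at least its $G_1$-average.
\end{proof}

\section{Unit vectors in number fields}\label{sec3}

\subsection{Class field towers}
Nothing in this subsection is new. It is the arithmetic part of the unit distance construction \cite{OAI}, in the form with a single split prime used in \cite{ABG}. We include the short proof.

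We use the Golod--Shafarevich criterion with prescribed splitting; see \cite{GS} and \cite[Section 5]{TV}. \emph{Let $K_0$ be a number field and $S$ a finite set of places containing the infinite ones. Let $G$ be the Galois group of the maximal unramified pro-$2$ extension of $K_0$ in which every place of $S$ splits completely. If $G$ requires at least $2+2\sqrt{\#S+1}$ generators, then $G$ is infinite.}

\begin{lemma}\label{lem:tower}
There are a constant $D$ and totally real fields $K$ of arbitrarily large degree $n$ such that $|\operatorname{disc}K|\le D^n$ and the prime $5$ splits completely in $K$.
\end{lemma}

\begin{proof}
Take distinct primes $p_1,\dots,p_8\equiv1\pmod{20}$ and put $K_0=\Q(\sqrt{p_1\cdots p_8})$. Let $S$ consist of the two real places and the two primes above $5$. The genus field $\Q(\sqrt{p_1},\dots,\sqrt{p_8})$ is unramified over $K_0$, with Galois group $(\Z/2\Z)^7$. It is totally real, and $5$ splits completely in it. Thus $G$ requires at least $7>2+2\sqrt5$ generators, and is infinite. Every finite subextension has the same root discriminant as $K_0$.
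\end{proof}

\begin{proposition}\label{prop:units}
For every $A>1$ there is an integer $q\ge5$ such that, for infinitely many $n$, there are a full-rank lattice $\Gamma\subset\CC^n$ and a set $U\subset\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] $\prod_{j=1}^n|\gamma_j|\ge q^{-n}$ for every nonzero $\gamma\in\Gamma$.
\item[(ii)] $|u_1|=\dots=|u_n|=1$ for every $u\in U$.
\item[(iii)] $\#U\ge A^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K$ from Lemma \ref{lem:tower} and put $F=K(i)$. Then $|\operatorname{disc}F|\le(4D^2)^n$. By Minkowski's bound, each ideal class of $F$ contains an integral ideal of norm at most $|\operatorname{disc}F|^{1/2}$. The number of integral ideals of norm at most $X$ is at most $X^2\zeta_F(2)\le X^2\zeta(2)^{2n}$. Thus the class number satisfies $h_F\le(12D^2)^n$.

Since $5$ splits in $\Q(i)$, we have $5\mathcal O_F=\prod_{j=1}^n\mathfrak p_j\overline{\mathfrak p}_j$ with $2n$ distinct primes. Here the bar is the nontrivial automorphism of $F/K$. Fix an integer $b\ge12D^2A$ and put $q=5^b$. Among the ideals
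\[
\mathfrak a_a=\prod_{j=1}^n\mathfrak p_j^{a_j},\qquad a\in\{0,\dots,b\}^n,
\]
at least $(b+1)^n/h_F\ge A^n$ belong to one class. Fix one of them, with exponent vector $a^0$. For each $\mathfrak a_a$ in the class, write $\mathfrak a_a\mathfrak a_{a^0}^{-1}=(\alpha_a)$. The element $\alpha_a/\overline\alpha_a$ has valuation $a_j-a_j^0$ at $\mathfrak p_j$, the opposite valuation at $\overline{\mathfrak p}_j$, and valuation zero elsewhere. These elements are therefore distinct and belong to $q^{-1}\mathcal O_F$.

Extend each real embedding of $K$ to $F$ by $i\mapsto i$. This gives an embedding $F\to\CC^n$ that commutes with conjugation. Let $\Gamma$ be the image of $q^{-1}\mathcal O_F$, and $U$ the image of the elements $\alpha_a/\overline\alpha_a$. Then (ii) and (iii) hold. Property (i) holds because $\prod_j|q\gamma_j|^2$ is the norm of a nonzero algebraic integer.
\end{proof}

\subsection{Covering}
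Let $\Gamma^*=\{\beta\in\CC^n:\beta\cdot\gamma\in\Z\text{ for all }\gamma\in\Gamma\}$ be the dual lattice. We use Banaszczyk's transference theorem \cite{Ban}. \emph{If every nonzero vector of a full-rank lattice in $\R^N$ has length at least $\ell$, then every point of $\R^N$ lies within $N/(2\ell)$ of the dual lattice.}

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be as in Proposition \ref{prop:units}, and let $y\in\CC^n$.
\begin{enumerate}
\item[(i)] There is $\beta\in\Gamma^*$ with $|y-\beta|\le q\sqrt n$.
\item[(ii)] There are $\beta\in\Gamma^*$ and $z\in\CC$ with $|z|\le q^n\sqrt n$ and $|y+z\mathbf v-\beta|\le\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_T$ multiply the first coordinate by $T>0$. By Proposition \ref{prop:units}(i) and the arithmetic--geometric mean inequality, every nonzero vector of $M_T\Gamma$ has length at least $\sqrt n\,T^{1/n}/q$. The dual of $M_T\Gamma$ is $M_T^{-1}\Gamma^*$. Hence there is $\beta\in\Gamma^*$ with
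\[
|M_T^{-1}(y-\beta)|\le q\sqrt n\,T^{-1/n}.
\]
For (i), take $T=1$. For (ii), take $T=q^n$ and $z=\beta_1-y_1$.
\end{proof}

\section{Rounding to a lattice sphere}\label{sec4}

Apply Proposition \ref{prop:units} with $A=32A_0$, so that $q$ is an absolute constant. Define
\[
d_0=10+2\log_2q,\qquad c_0=\frac1{2\log_2q}.
\]
Fix $r\ge1$ and $d\ge2r+d_0$, and put $s=\lfloor d/2\rfloor-1$. Then
\begin{equation}\label{eq:s}
s-r-1\ge\frac{d-2r-5}2\ge\max\Big\{\log_2q,\ \frac{d-2r}4\Big\}.
\end{equation}
In this section and the next, $n$ is a sufficiently large integer for which Proposition \ref{prop:units} holds. Set
\begin{equation}\label{eq:B}
B=q^{n/(s-r-1)},\qquad\Lambda=B^s=q^nB^{r+1}.
\end{equation}
Thus $B$ grows exponentially with $n$, and $2\le B\le2^n$ by \eqref{eq:s}.

Let $(w_0,\dots,w_s)$ be the unit vector with $w_l=w_0B^{-l}>0$. Identify $\R^2$ with $\CC$, and define a linear isometry $W:\CC\to\R^d=\R^{d-2}\times\CC$ by
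\[
Wz=(w_sz,\dots,w_1z,w_0z)=(W'z,\,w_0z).
\]
If $d$ is odd, one real coordinate equal to zero is inserted in front. We have
\begin{equation}\label{eq:W}
w_0\ge\tfrac12,\qquad\|W'\|\le2/B.
\end{equation}

The next lemma rounds the map $\gamma\mapsto\Lambda W\gamma_1$ to a homomorphism $\Gamma\to\Z^d$, with an error that is almost perpendicular to the range of $W$. The error feedback in the proof is familiar from beta-expansions in quantization theory; see \cite{CG}.

\begin{lemma}\label{lem:round}
There is a linear map $Y:\CC^n\to\R^d$ such that
\[
\xi(\gamma):=\Lambda W\gamma_1+Y\gamma\in\Z^d\qquad\text{for all }\gamma\in\Gamma,
\]
and
\begin{equation}\label{eq:Y}
\|Y\|\ls B\sqrt n,\qquad\|W^TY\|\ls\sqrt n/\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=q\sqrt n$ and $R_{-1}=0$. For $l=0,\dots,s$ in turn, use Lemma \ref{lem:cover}(i) to choose $\beta_l\in\Gamma^*$ within $\mu$ of $w_l\Lambda\mathbf v-R_{l-1}/w_l$. Then define vectors in $\CC^n$ by
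\[
y_l=\beta_l-w_l\Lambda\mathbf v,\qquad R_l=R_{l-1}+w_ly_l.
\]
The choice of $\beta_l$ says that $|R_l|\le w_l\mu$. Consequently
\[
|y_l|\le\frac{|R_l|+|R_{l-1}|}{w_l}\le2B\mu,\qquad
\Big|\sum_{l=0}^sw_ly_l\Big|=|R_s|\le\frac\mu\Lambda.
\]
Repeat the construction with $i\mathbf v$ in place of $\mathbf v$, obtaining $\beta_l'$, $y_l'$ and $R_l'$.

Let $Y\gamma$ have the entry $y_l\cdot\gamma+i\,y_l'\cdot\gamma$ in the position where $Wz$ has the entry $w_lz$. If $d$ is odd, its first real coordinate is zero. Since $\mathbf v\cdot\gamma=\operatorname{Re}\gamma_1$ and $(i\mathbf v)\cdot\gamma=\operatorname{Im}\gamma_1$, the corresponding entry of $\xi(\gamma)$ is
\[
\beta_l\cdot\gamma+i\,\beta_l'\cdot\gamma\in\Z[i].
\]
Each real row of $Y$ has length at most $2B\mu$, and $W^TY\gamma=R_s\cdot\gamma+i\,R_s'\cdot\gamma$. This proves \eqref{eq:Y}.
\end{proof}

\begin{proposition}\label{prop:sphere}
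There are $\la\in[\Lambda/2,2\Lambda]$ and $V\subset U$ such that the vectors $\xi(u)$, $u\in V$, are distinct points of $\E_\la$, and
\[
\#V\gs n^{-2}(8A_0)^n.
\]
\end{proposition}

\begin{proof}
We first check that $\xi$ is injective on $U$. Let $\gamma\ne0$ be a difference of two elements of $U$. Then $|\gamma_j|\le2$ for all $j$, so Proposition \ref{prop:units}(i) gives $|\gamma_1|\ge(2q)^{-n}$. By \eqref{eq:Y} and $\Lambda\ge q^n$,
\[
|W^T\xi(\gamma)|\ge\Lambda|\gamma_1|-|W^TY\gamma|\ge2^{-n}-O(nq^{-n}).
\]
This is positive for large $n$, since $q\ge5$.

Every $u\in U$ has $|u_1|=1$ and $|u|=\sqrt n$. Hence \eqref{eq:Y} gives
\[
|\xi(u)|^2=\Lambda^2+2\Lambda\,u_1\cdot W^TYu+|Yu|^2=\Lambda^2+O(n^2B^2).
\]
The integer $|\xi(u)|^2$ thus takes $O(n^24^n)$ values on $U$. Let $\la^2$ be a most frequent value, and let $V$ be the set on which it is taken. The bound for $\#V$ follows from $\#U\ge(32A_0)^n$. Finally $nB/\Lambda\to0$, so $\la/\Lambda\to1$.
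\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We verify the hypothesis of Lemma \ref{lem:glue} with $m=2$ and $k=d-2$. Fix a cube $Q\subset(0,1)^k$. Let $Q'$ be the concentric cube of half the side, and fix $\chi\in C_c^\infty(Q)$ equal to $1$ on $Q'$.

\smallskip
\noindent\textbf{The graph.}
Parametrize the orthogonal complement of the range of $W$ by
\[
Lt=(t,\,-w_0^{-1}W'^{\,T}t),\qquad t\in\R^k.
\]
Then $W^TL=0$, and $\|L\|\ls1$ by \eqref{eq:W}. For each $c\in Q'$, Lemma \ref{lem:cover}(ii) provides $z(c)\in\CC$ and $\beta(c)\in\Gamma^*$ with
\begin{equation}\label{eq:z}
|z(c)|\le q^n\sqrt n,\qquad|Y^TLc+z(c)\mathbf v-\beta(c)|\le\sqrt n.
\end{equation}
Apply Lemma \ref{lem:step} on $Q'$ with $f=z/\Lambda$ and $h=1/(nB)$. By \eqref{eq:B} we have $|f|\le\sqrt n\,B^{-r-1}$. Let $\Phi$ and $\Omega$ be the resulting map and set, and define
\[
\phi_n(t)=w_0^{-1}\big(\Phi(t)-\chi(t)W'^{\,T}t\big).
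\]
Then $\phi_n\in C_c^\infty(Q;\R^2)$, and
\[
\|\phi_n\|_{C^r}\ls\sqrt n\,B^{-r-1}(nB)^r+B^{-1}\ls\frac{n^{r+1/2}}B\longrightarrow0.
\]

\smallskip
\noindent\textbf{The phases.}
Let $t$ lie in a cube of $\Omega$ with center $c$, and put
\[
x=(t,\phi_n(t))=Lt+\big(0,\,w_0^{-1}z(c)/\Lambda\big).
\]
Then $W^Tx=z(c)/\Lambda$. For $u\in U$ it follows that
\[
\xi(u)\cdot x=u_1\cdot z(c)+u\cdot Y^Tx=u\cdot\big(z(c)\mathbf v+Y^Tx\big).
\]
Since $u\cdot\beta(c)$ is an integer, we obtain
\begin{equation}\label{eq:phase}
\xi(u)\cdot x\equiv u\cdot y(t)\pmod1,\qquad y(t):=z(c)\mathbf v+Y^Tx-\beta(c).
\end{equation}
Moreover, by \eqref{eq:Y} and $r\ge1$,
\[
|Y^T(x-Lc)|\ls B\sqrt n\,\big(h+\sqrt n\,B^{-r-1}\big)\le n^{-1/2}+n/B\longrightarrow0.
\]
Together with \eqref{eq:z}, this gives $|y(t)|\le2\sqrt n$ on $\Omega$ for large $n$. The map $y$ is affine on each cube of $\Omega$, and in particular measurable.

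\smallskip
\noindent\textbf{The eigenfunction.}
Take $\la$ and $V$ from Proposition \ref{prop:sphere}, and then $\zeta$ from Lemma \ref{lem:gauss}. The function
\[
e_\la(x)=(\#V)^{-1/2}\sum_{u\in V}e^{-2\pi iu\cdot\zeta}\,e^{2\pi i\xi(u)\cdot x}
\]
is a normalized eigenfunction. By \eqref{eq:phase} and Lemma \ref{lem:gauss},
\[
\int_Q|e_\la(t,\phi_n(t))|^2\,dt\ge A_0^{-n}\,|\Omega|\,\#V\gs n^{-2}8^n.
\]
For large $n$ the integral is therefore at least $4^{n+1}$.

It remains to express this in terms of $\la$. By \eqref{eq:B} we have $2^n=\Lambda^\theta$, where \eqref{eq:s} and $s\le d/2$ give
\[
1>\theta=\frac{s-r-1}{s\log_2q}\ge c_0\Big(1-\frac{2r}d\Big).
\]
Since $\la\le2\Lambda$, we have $\la^{2\theta}\le4^{n+1}$. Also $\la\ge\Lambda/2\to\infty$. Lemma \ref{lem:glue} with $\omega(\la)=\la^{2\theta}$ now proves Theorem \ref{thm1}.\qed

\begin{remark}
The rounding controls $|\xi(u)|^2$ only when $\Lambda\le B^{d/2+O(1)}$, whereas the $C^r$ bound for the graph requires $\Lambda\ge B^r$. This is why the argument stops at $r=d/2-O(1)$ and gives no $C^\infty$ example. It also gives no counterexample for $m\ge3$, where one would have to exceed the factor $\la^{m/2-1}$.
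\end{remark}

\section{Further discussions on hypersurfaces}\label{sec6}

For hypersurfaces we obtain a logarithmic loss, with an explicit degree of smoothness. No number fields are needed. We place logarithmically many frequencies in a thin tube so that their normal components are lacunary, and then align the phases by the classical argument for lacunary series.

\begin{theorem}\label{thm2}
Let $d\ge4$. There are a closed embedded $C^{d-2}$ hypersurface $\Sigma\subset\T^d$ and normalized eigenfunctions $e_{\la_j}$, with $\la_j\to\infty$, such that
\[
\|e_{\la_j}\|_{L^2(\Sigma)}^2\ge\frac{\log\la_j}{\log\log\la_j}.
\]
Moreover, $\Sigma$ is $C^\infty$ except at one point, and can be taken arbitrarily $C^{d-2}$-close to $\T^{d-1}\times\{0\}$.
\end{theorem}

For the proof, let $k=d-1\ge3$ and $r=d-2$. For a large integer $n$, put
\[
\rho=20^{4n},\qquad P=20^n\rho^r,\qquad H=\rho^{2r}.
\]

\begin{lemma}\label{lem:tube}
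There are $a\in\Z^k$, a radius $\la$ with $\log\la\approx n$, and $J\gs n$ points
\[
(a+\eta_l,\kappa_l)\in\E_\la,\qquad1\le l\le J,
\]
such that $\eta_l\in\{1,\dots,\rho\}^k$, $\kappa_1\ge P$ and $\kappa_{l+1}\ge10\kappa_l$.
\end{lemma}

\begin{proof}
For $1\le j\le n$, let
\[
X_j=\{1,\dots,\rho\}^k\times\big(\Z\cap[20^jP,(20^j+1)P)\big).
\]
Each $X_j$ has $N=P\rho^k\ge H\rho$ elements. Choose $a$ uniformly at random in $\{1,\dots,H\}^k$, and put
\[
E(\eta,\kappa)=\kappa^2+2a\cdot\eta+|\eta|^2.
\]
On every $X_j$ we have $\kappa^2\le4H\rho$. Thus $E$ takes integer values in $[1,(4+3k)H\rho]$.

We claim that for every $v\in\Z^k$ with $0<|v|_\infty\le\rho$ and every integer $b$,
\begin{equation}\label{eq:prob}
\mathbb P(a\cdot v=b)\le\frac{2^{k-1}\gcd(v)}{H|v|_\infty}.
\end{equation}
Suppose that $|v_1|=|v|_\infty$. The congruence $a_2v_2+\dots+a_kv_k\equiv b\pmod{v_1}$ has at most $|v_1|^{k-2}\gcd(v)$ solutions modulo $v_1$. Each has probability at most $(2/|v_1|)^{k-1}$, since $H\ge|v_1|$. Given $a_2,\dots,a_k$, at most one value of $a_1$ solves the equation. This proves \eqref{eq:prob}.

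Writing $v=gv'$ with $g=\gcd(v)$, and using $k\ge3$, we get
\[
\sum_{0<|v|_\infty\le\rho}\frac{\gcd(v)}{|v|_\infty}\le\sum_{g\le\rho}\ \sum_{0<|v'|_\infty\le\rho/g}\frac1{|v'|_\infty}\ls\sum_{g\ge1}\Big(\frac\rho g\Big)^{k-1}\ls\rho^{k-1}.
\]
Let $Z_j$ be the number of ordered pairs of points of $X_j$ at which $E$ takes the same value. Two such points with the same $\eta$ coincide. For the other pairs we apply \eqref{eq:prob} with $v=\eta-\eta'$. This gives
\[
\mathbb E Z_j\ls N+\frac{P^2\rho^k\rho^{k-1}}H\ls\frac{N^2}{H\rho}.
\]
By Cauchy--Schwarz, $\#E(X_j)\ge N^2/Z_j$. Jensen's inequality then yields $\mathbb E\,\#E(X_j)\gs H\rho$.

Fix $a$ for which $\sum_j\#E(X_j)\gs nH\rho$. Some integer $E_0$ belongs to $J\gs n$ of the sets $E(X_j)$. In each of the corresponding $X_j$, choose a point at which $E=E_0$, and list these points by increasing $j$. After translation by $(a,0)$ they lie on the sphere with $\la^2=|a|^2+E_0$. Consecutive values of $\kappa$ have ratio at least $20^{j+1}/(20^j+1)\ge10$. Finally $P\le\la\ls H$, so $\log\la\approx n$.
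\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a cube $Q\subset(0,1)^k$, and take the points from Lemma \ref{lem:tube}. For $c\in Q$, choose successively real numbers $z_1,\dots,z_J$ such that
\[
|z_l|\le\frac1{2\kappa_l},\qquad\eta_l\cdot c+\kappa_l(z_1+\dots+z_l)\in\Z.
\]
Put $f(c)=z_1+\dots+z_J$. Then $|f|\le1/P$, and for every $l$,
\[
\operatorname{dist}\big(\eta_l\cdot c+\kappa_lf(c),\,\Z\big)\le\frac12\sum_{j\ge1}10^{-j}=\frac1{18}.
\]
Apply Lemma \ref{lem:step} to $f$ with $h=1/(n\rho)$, and call the resulting map $\phi_n$. We have
\[
\|\phi_n\|_{C^r}\ls(n\rho)^r/P=n^r20^{-n}\longrightarrow0.
\]
For $t\in\Omega$ and large $n$, each phase $\eta_l\cdot t+\kappa_l\phi_n(t)$ lies within $\frac1{18}+\frac kn\le\frac16$ of an integer. The normalized eigenfunction
\[
e_\la(t,x_d)=J^{-1/2}e^{2\pi ia\cdot t}\sum_{l=1}^Je^{2\pi i(\eta_l\cdot t+\kappa_lx_d)}
\]
therefore satisfies $|e_\la(t,\phi_n(t))|\ge\frac12J^{1/2}$ on $\Omega$. Hence
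\[
\int_Q|e_\la(t,\phi_n(t))|^2\,dt\gs J\gs\log\la.
\]
For large $n$ the integral exceeds $\log\la/\log\log\la$, and Lemma \ref{lem:glue} completes the proof.
\end{proof}

\subsection{Real-analytic submanifolds}
We close by recording what the examples imply in the setting of the original conjectures.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Let $r\ge1$, $d\ge2r+d_0$ and $0<\eps<c_0(1-2r/d)$. Then \eqref{HZeq} does not hold with a common constant for all graphs $\Sigma_\phi$ of trigonometric polynomials $\phi:\T^{d-2}\to\R^2$ with $\|\phi\|_{C^r}\le1$.
\item[(ii)] Let $d\ge4$. Then \eqref{BReq} does not hold with a common constant for all graphs $\Sigma_\phi$ of trigonometric polynomials $\phi:\T^{d-1}\to\R$ with $\|\phi\|_{C^{d-2}}\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Sigma_\phi$ be the example from Theorem \ref{thm1} or Theorem \ref{thm2}, chosen so that the relevant norm of $\phi$ is at most $1$. The Fej\'er means of $\phi$ obey the same bound and converge to $\phi$ in $C^1$. For a fixed eigenfunction, the $L^2$ norms on their graphs converge to its norm on $\Sigma_\phi$. A common constant would therefore be valid on $\Sigma_\phi$, a contradiction.
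\end{proof}

\end{document}
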